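\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Code}{\mathcal{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Binary linear codes and Feynman's formula without planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the product formula of Feynman and Sherman for the planar Ising partition function holds for every finite graph. There is still exactly one factor $1\pm x^p$ for each aperiodic reduced closed walk $p$, and only the rule for the sign changes.
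We also obtain a product over closed walks for every multiplicative weighting of even subgraphs, and in particular for the weight enumerator of every binary linear code.
The factors are computed from the walks in polynomial time, and for weights of modulus at most one the products converge wherever the classical Ihara--Selberg product converges absolutely.
This gives closed-walk expansions of the free energy of the Ising model on the cubic lattice.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

Let $\Code\subseteq\BF_2^n$ be a binary linear code. Its {\em weight enumerator}, with a separate variable for each coordinate, is
$$
W_{\Code}(z)=\sum_{c\in\Code}\ \prod_{i:\,c_i=1}z_i .
$$
Our graphs are finite unless stated otherwise. They have no loops, they may have parallel edges, and their vertices and edges are linearly ordered in an arbitrary way.
A {\em Tanner graph} of $\Code$ is a bipartite graph with {\em bit nodes} $1,\dots,n$ on one side and {\em check nodes} on the other, such that $c\in\Code$ if and only if each check node is joined to the support of $c$ by an even number of edges. It is {\em bit-even} if every bit node has positive even degree. Every parity-check matrix defines a Tanner graph. To make it bit-even, add one check node joined once to each bit node of odd degree and twice to each isolated bit node. The new check is the sum of the old ones, so the code is unchanged.

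Each edge of a graph $G$ has two orientations, called {\em arcs}. A walk is {\em reduced} if no arc is immediately followed by its reverse. For a {\em closed walk} we require positive length and read this condition cyclically. A closed walk is {\em aperiodic} if it is not a repetition of a shorter one. Let $\R(G)$ be the set of aperiodic reduced closed walks of $G$, taken up to rotation and reversal. A closed walk $p$ of a Tanner graph is {\em balanced} if, for each bit node $i$, it traverses all edges at $i$ the same number $m_i(p)$ of times. We show that

\medskip\noindent
{\em the weight enumerator of a binary linear code is obtained from the classical Ihara--Selberg product of its Tanner graph by deleting some factors and changing signs in others.}

\medskip\noindent
The precise statement follows; it is proved in subsection \ref{sub.pm}.

\begin{theorem}
\label{thm.main}
Let $T$ be a bit-even Tanner graph of a binary linear code $\Code$. There are coefficients $\eps(p)\in\{0,1,-1\}$, computable in time polynomial in the length of $p$, such that
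$$
W_{\Code}(z)=\prod_{p\in\R(T)\ \mathrm{balanced}}\Big(1-\eps(p)\prod_{i=1}^n z_i^{m_i(p)}\Big).
$$
\end{theorem}

Identities are between formal power series except in section \ref{sec.log}, which treats convergence.

\subsection{Motivating example: the Ising partition function}
\label{sub.is}
Let $G=(V,E)$ be a graph with a variable $x_e$ on each edge. For an edge set $F$ or a walk $\gamma$ we write $x^F$ or $x^\gamma$ for the product of the variables of its edges, with multiplicities. An edge set is {\em even} if all its degrees are even. Let $\E_G(x)$ be the sum of $x^F$ over the even sets. Let $\E_G^{uv}(x)$ be the sum of $x^F$ over the sets whose vertices of odd degree are exactly $u$ and $v$, and put $\E_G^{uu}=\E_G$.

By van der Waerden's expansion \cite{vdW}, the Ising model with couplings $J_e$ at inverse temperature $\beta$ has partition function $2^{|V|}\E_G(x)\prod_e\cosh\beta J_e$, where $x_e=\tanh\beta J_e$. Its spin correlation $\langle\sigma_u\sigma_v\rangle$ equals $\E_G^{uv}(x)/\E_G(x)$.

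For a graph drawn in the plane, Feynman conjectured and Sherman \cite{S} proved that
$$
\E_G(x)=\prod_{p\in\R(G)}\big(1-(-1)^{\mathrm{rot}(p)}x^p\big),
$$
where $\mathrm{rot}(p)$ is the rotation number of $p$. This identity underlies the determinant of Kac and Ward \cite{KW}. For a graph of genus $g$ the known extension is a linear combination of $4^g$ such products \cite{L1,C,H}, which does not give an expansion of the logarithm.

\subsection{Continuation of the example: one product for every graph}
\label{sub.fey}
Our second theorem says that one product always suffices, and that it can be taken over exactly the same walks as in the plane.

\begin{theorem}
\label{thm.fs}
One can assign a sign $\eps(p)=\pm1$ to each aperiodic reduced closed walk, and a sign $s(\gamma)=\pm1$ to each reduced walk, so that for every graph $G$ and all vertices $u,v$,
\begin{equation}
\label{eq.fs}
\E_G(x)=\prod_{p\in\R(G)}\big(1-\eps(p)x^p\big),
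\qquad\qquad
\frac{\E_G^{uv}(x)}{\E_G(x)}=\sum_{\gamma:\,u\to v\ \mathrm{reduced}}s(\gamma)x^\gamma .
\end{equation}
The sign of a walk depends only on the walk and on the relative order of its own vertices and edges. It is computable in time polynomial in the length of the walk.
\end{theorem}

\subsection{Bass' theorem}
\label{sub.bass}
We use Bass' theorem \cite{B,FZ} in the following form. Let $D$ be a digraph with finitely many vertices, in which loops and infinitely many parallel arcs are allowed. Suppose that the weight $y_\alpha$ of each arc $\alpha$ is a scalar multiple of a monomial of positive degree, with finitely many arcs in each degree. Let $M_{ij}$ be the total weight of the arcs from $i$ to $j$. Then
\begin{equation}
\label{eq.bass}
\det(I-M)=\prod_{q}\Big(1-\prod_{\alpha\in q}y_\alpha\Big),
\end{equation}
where $q$ ranges over the aperiodic closed directed walks of $D$ up to rotation. Indeed, both sides have logarithm $-\sum_{k\ge1}\operatorname{tr}(M^k)/k$.

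\begin{observation}
\label{o.rev}
A reduced walk of positive length differs from its reverse. A reduced closed walk differs from every rotation of its reverse.
\end{observation}
\begin{proof}
Otherwise there is $k$ such that the arc $a_i$ of the walk is the reverse of $a_{k-i}$ for all $i$. For $i=\lfloor k/2\rfloor$ this makes $a_i$ the reverse of itself or of $a_{i+1}$.
\end{proof}

\subsection{Main contribution}
\label{sub.mc}
Theorem \ref{thm.main} is a special case of a theorem about a much larger class of partition functions.

\begin{definition}
\label{def.even}
An {\em even weight} on $G=(V,E)$ is a function $w:2^E\to\BC$ such that $w(\emptyset)=1$, $w(F)=0$ unless $F$ is even, and $w(F\cup F')=w(F)w(F')$ whenever $F$ and $F'$ have no common vertex. It is {\em bounded} if $|w(F)|\le1$ for all $F$. We put $Z_w(x)=\sum_{F\subseteq E}w(F)x^F$.
\end{definition}

\begin{theorem}[Decomposition theorem]
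\label{thm.dec}
There is a polynomial-time algorithm with the following properties. Its input is an aperiodic reduced closed walk $p$, with the relative order of its vertices and edges. It either rejects $p$ or returns nonempty connected even sets $F_1,\dots,F_k$ with $x^{F_1}\cdots x^{F_k}=x^p$. For every graph $G$ and every even weight $w$ on $G$,
\begin{equation}
\label{eq.dec}
Z_w(x)=\prod_{p\in\R(G)}\big(1-\eps_w(p)x^p\big),
\qquad
\eps_w(p)=\begin{cases}0&\text{if $p$ is rejected,}\\ \prod_{i=1}^k\big(-w(F_i)\big)&\text{otherwise.}\end{cases}
\end{equation}
In particular, $|\eps_w(p)|\le1$ if $w$ is bounded.
\end{theorem}

Conversely, the polynomials $Z_w$ are the only multi-affine polynomials that have a product of this shape (Observation \ref{o.conv}).

The starting point of this paper is the work of Loebl \cite{L2}, who sought a single product in order to study the logarithm of the Ising partition function on general graphs and on the cubic lattice. He obtained a formal product for every binary linear code. It is indexed by circulations in an auxiliary directed 4-hypergraph, and its convergence is not considered there. We note that every integer power series with constant term $1$ is some product of factors $1\pm(\text{monomial})$; compare \cite{dC}. The content of our theorems is that the closed walks of the given graph, each used at most once, supply enough factors, and that each factor can be read off from its walk.

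This is what controls the logarithm. In section \ref{sec.log} we show that for bounded $w$ the series $\log Z_w$ is dominated, coefficient by coefficient, by half the logarithm of the Ihara zeta function. On graphs of maximum degree $\Delta$ we deduce that $1/(\Delta-1)$ is the exact threshold for efficient approximation in this class of models, unless $\mathrm{NP}=\mathrm{RP}$. We then express the Ising free energy of $\BZ^3$ through closed walks at every noncritical temperature.

The closest earlier results in this direction concern the Ising model. Saade, Krzakala and Zdeborov\'a \cite{SKZ} bound the value of $\E_G$ at positive $x$ by means of reduced closed walks. Galanis, Goldberg and Herrera-Poyatos \cite{GGH} prove that $\E_G$ has no zeros in the disc of radius $\tan\frac{\pi}{4(\Delta-1)}$. Patel, Regts and Stam \cite{PRS} count even blocks by their Euler tours and reach the radius $(1-o_\Delta(1))/(\Delta-1)$. For codes, bit-even Tanner graphs and their zeta functions were used by Koetter, Li, Vontobel and Walker \cite{KLVW} to describe pseudo-codewords.

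Our signs are not given as products of local factors along the walk. They do not produce a determinant or a closed form for the free energy. Hence there is no conflict with the theorem of Loebl and Masbaum \cite{LM} that $4^g$ terms are necessary in a natural class of Pfaffian formulas.

The proofs borrow three ideas. Cutting closed walks at a distinguished edge and cancelling terms by reversal goes back to Sherman \cite{S}; see also \cite{Lis}. Deletion recursions for ratios of partition functions are standard for polymer models \cite{SS}. Inserting cycles into a walk is the basis of Viennot's correspondence between heaps of cycles and walks \cite{V}, which Helmuth \cite{H} applied to the Ising model on surfaces. The main new step is the splicing procedure of subsection \ref{sub.spl}. It uses the {\em direction} in which an inserted walk is traversed to record whether that walk begins a new even set.

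Section \ref{sec.codes} derives Theorem \ref{thm.main} from Theorem \ref{thm.dec}. Section \ref{sec.signs} proves Theorem \ref{thm.fs}, and section \ref{sec.log} studies the logarithm. The proof of Theorem \ref{thm.dec} is postponed to the last section.

\section{Binary linear codes as even weights}
\label{sec.codes}

\subsection{Vertex models}
\label{sub.vm}
Let $\delta(v)$ be the set of edges at a vertex $v$. Suppose that each $v$ carries a function $f_v$ on the subsets of $\delta(v)$, which vanishes on sets of odd size and has $f_v(\emptyset)=1$. Then
\begin{equation}
\label{eq.vm}
w(F)=\prod_{v\in V}f_v(F\cap\delta(v))
\end{equation}
is an even weight. This covers the Ising model and the eight-vertex model on arbitrary graphs.

It also covers the dimer model. Given a perfect matching $P$ of a simple graph, contract the edges of $P$. At the vertex arising from $ab\in P$, give value $1$ to the empty set and to the pairs consisting of one edge at $a$ and one edge at $b$, and value $0$ to all other sets. Then $Z_w$ is the sum of $x^{M\setminus P}$ over all perfect matchings $M$.

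Another even weight gives each even set $F$ the value $\lambda^{\kappa(F)}$, where $\lambda\in\BC$ and $\kappa(F)$ is the number of components of $F$, isolated vertices not counted.

\begin{observation}
\label{o.conv}
If $\sum_{F\subseteq E}w(F)x^F=\prod_{p\in\R(G)}(1-\eps(p)x^p)$ for some complex numbers $\eps(p)$, then $w$ is an even weight.
\end{observation}
\begin{proof}
The product has constant term $1$, and its monomials have even degree at every vertex. Let $F,F'$ have no common vertex, and set all variables outside $F\cup F'$ to zero. Each remaining walk lies in $F$ or in $F'$, so the product splits in two. The coefficient of $x^{F\cup F'}$ gives $w(F\cup F')=w(F)w(F')$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}
\label{sub.pm}
Define $w$ on $T$ by (\ref{eq.vm}). At a check node let $f_v$ be the indicator of the sets of even size. At a bit node let $f_v$ be the indicator of the two sets $\emptyset$ and $\delta(v)$, both of which have even size. Then $w(F)=1$ if $F$ consists of all edges at the support of a codeword, and $w(F)=0$ otherwise. Distinct codewords give distinct sets, because no bit node is isolated.

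Apply Theorem \ref{thm.dec} and let $\eps=\eps_w$, which takes values in $\{0,1,-1\}$. If $\eps(p)\neq0$, then each $F_j$ comes from a codeword, and so $p$ is balanced. Substitute $z_i$ for the variable of one edge at each bit node $i$, and $1$ for all other variables. This is legitimate, since only finitely many balanced walks have a given vector $(m_i(p))_i$, and that vector is never zero. The substitution turns $Z_w$ into $W_{\Code}(z)$ and $x^p$ into $\prod_iz_i^{m_i(p)}$. \qed

\section{Feynman's formula without planarity}
\label{sec.signs}

In this section we prove Theorem \ref{thm.fs}. The proof does not use Theorem \ref{thm.dec}. A walk of length zero is called {\em trivial}, and $\gamma^{-1}$ denotes the reverse of $\gamma$. We identify an edge set with the spanning subgraph it defines.

\subsection{Open walks}

\begin{definition}
\label{def.s}
Let $\gamma$ be a reduced walk from $u$ to $v$. We define $s(\gamma)$ by induction on the length.
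\begin{enumerate}
\item If $\gamma$ is trivial, then $s(\gamma)=1$.
\item If $\gamma$ is nontrivial and $u=v$, then $s(\gamma)=1$ if the edge sequence of $\gamma$ lexicographically precedes that of $\gamma^{-1}$, and $s(\gamma)=-1$ otherwise.
\item If $u\ne v$, let $e$ be the least edge of $\gamma$ incident with $u$. Deleting the $n\ge1$ traversals of $e$ cuts $\gamma$ into consecutive, possibly trivial, walks $\gamma_0,\dots,\gamma_n$. Put
$$
s(\gamma)=(-1)^n\,\tau(\gamma_0)\prod_{i=0}^ns(\gamma_i),
$$
where $\tau(\gamma_0)=-1$ if $\gamma_0$ is trivial and $\tau(\gamma_0)=1$ otherwise.
\end{enumerate}
\end{definition}

A step of type (3) deletes $n$ arcs and creates at most $2n$ walks, so $s$ is computed in polynomial time. In case (2), Observation \ref{o.rev} gives $s(\gamma^{-1})=-s(\gamma)$. Hence, in any subgraph,
\begin{equation}
\label{eq.zero}
\sum_{\gamma:\,u\to u\ \text{reduced, nontrivial}}s(\gamma)x^\gamma=0 .
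\end{equation}

\begin{proposition}
\label{p.open}
For every $H\subseteq E$, the sum of $s(\gamma)x^\gamma$ over the reduced walks from $u$ to $v$ in $H$ equals $g_H(u,v):=\E_H^{uv}/\E_H$.
\end{proposition}
\begin{proof}
We use induction on $|H|$. If $u=v$, both sides are $1$ by (\ref{eq.zero}). If $u\ne v$ and $H$ has no edge at $u$, both sides are $0$. Otherwise let $e=uu'$ be the least edge of $H$ at $u$, let $H'=H\setminus\{e\}$, and write $g=g_{H'}$. Sorting edge sets according to whether they contain $e$ gives
$$
\E_H^{uv}=\E_{H'}^{uv}+x_e\E_{H'}^{u'v},\qquad \E_H=\E_{H'}+x_e\E_{H'}^{uu'}.
$$
Therefore
\begin{equation}
\label{eq.rec}
g_H(u,v)=\frac{g(u,v)+x_eg(u',v)}{1+x_eg(u,u')}.
\end{equation}

We now compute the sum over walks. By induction, the walks avoiding $e$ contribute $g(u,v)$. The other walks are cut at $e$ in Definition \ref{def.s}. Fix the number $n\geq1$ of traversals of $e$ and their directions. The pieces $\gamma_i$ then range independently over the reduced walks of $H'$ with the appropriate ends. The only restriction is that a piece between two opposite traversals must be nontrivial. So the sum factorizes, and there are three cases.
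\begin{itemize}
\item If two consecutive traversals are opposite, the contribution is $0$ by (\ref{eq.zero}).
\item If all traversals go from $u'$ to $u$, then $\gamma_0$ is nontrivial. The contribution is $(-x_eg(u,u'))^n\,g(u,v)$.
\item If all traversals go from $u$ to $u'$, then $\gamma_0$ runs from $u$ to $u$, and $\sum\tau(\gamma_0)s(\gamma_0)x^{\gamma_0}=-1$ by (\ref{eq.zero}). The contribution is $(-x_eg(u',u))^{n-1}\,x_eg(u',v)$.
\end{itemize}
Since $g(u',u)=g(u,u')$, summing over $n$ gives the right-hand side of (\ref{eq.rec}).
\end{proof}

This proves the second identity in (\ref{eq.fs}).

\subsection{Closed walks}

\begin{definition}
\label{def.eps}
Let $p$ be a reduced closed walk with largest edge $e=uu'$, where $u<u'$. Deleting the $n$ traversals of $e$ cuts $p$ into walks $\gamma_1,\dots,\gamma_n$. Let $t(\gamma)=s(\gamma^{-1})$ if $\gamma$ runs from $u$ to $u'$, and $t(\gamma)=s(\gamma)$ otherwise. Put
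$$
\eps(p)=\prod_{i=1}^n\big(-t(\gamma_i)\big).
$$
\end{definition}

Reversing a piece with distinct ends preserves $t$, and reversing a piece with equal ends changes the sign of $t$. The pieces with equal ends lie exactly where the direction of traversal of $e$ changes, so their number is even. Hence $\eps$ is well defined on $\R(G)$.

\begin{proof}[Proof of the first identity in (\ref{eq.fs})]
Fix $e=uu'$ and let $H_e$ be the set of edges smaller than $e$. Form a digraph whose two vertices are the two arcs of $e$. It has an arc from $b$ to $b'$, of weight $-t(\gamma)x_ex^\gamma$, for each walk $\gamma$ in $H_e$ such that $b\gamma b'$ is a reduced walk. The off-diagonal entries of its matrix $M$ vanish by (\ref{eq.zero}). Both diagonal entries equal $-x_eg_{H_e}(u,u')$ by Proposition \ref{p.open}.

The aperiodic closed walks of this digraph correspond to the aperiodic reduced closed walks of $G$ with largest edge $e$, up to rotation. By Observation \ref{o.rev}, each such member of $\R(G)$ occurs exactly twice. So (\ref{eq.bass}) gives
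$$
\prod_{p\in\R(G):\ \max p=e}\big(1-\eps(p)x^p\big)^2=\big(1+x_eg_{H_e}(u,u')\big)^2=\big(\E_{H_e\cup\{e\}}/\E_{H_e}\big)^2 .
$$
Take the square roots with constant term $1$ and multiply over all $e$.
\end{proof}

\section{The logarithm of the product}
\label{sec.log}

A closed walk is {\em rooted} if its direction and first arc are specified. If a rooted reduced closed walk $\gamma$ goes $k$ times around $p\in\R(G)$, we put $\eps_w(\gamma)=\eps_w(p)^k$, and we call $\gamma$ {\em accepted} if $p$ is not rejected. For given $p$ and $k$ there are exactly $2|p|$ such $\gamma$, where $|\cdot|$ denotes length. Hence (\ref{eq.dec}) is equivalent to
\begin{equation}
\label{eq.log}
\log Z_w(x)=-\sum_{\gamma\ \text{rooted reduced closed}}\frac{\eps_w(\gamma)\,x^\gamma}{2|\gamma|}.
\end{equation}
The same formula holds for $\E_G$ with the signs of Theorem \ref{thm.fs}.

\subsection{Convergence}
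Let $B(x)$ be the matrix indexed by the arcs of $G$, with $B(x)_{ab}=x_b$ if $ab$ is a reduced walk and $B(x)_{ab}=0$ otherwise. Here $x_b$ is the variable of the edge of $b$. The Ihara zeta function of $G$ is $\det(I-B(x))^{-1}$. We write $|x|=(|x_e|)_{e\in E}$.

\begin{theorem}
\label{thm.conv}
Let $G$ be a graph.
\begin{enumerate}
\item For a bounded even weight $w$, each coefficient of $\log Z_w(x)$ is at most, in modulus, the corresponding coefficient of $-\frac12\log\det(I-B(x))$.
\item Let $w$ be bounded, and let $x\in\BC^E$ be such that $B(|x|)$ has spectral radius less than $1$. Then (\ref{eq.fs}), (\ref{eq.dec}) and (\ref{eq.log}) converge absolutely, and $Z_w(x)\ne0$. This applies if $G$ has maximum degree $\Delta\ge2$ and all $|x_e|<1/(\Delta-1)$.
\item Let $r\in[0,\infty)^E$. The sum of $r^\gamma/|\gamma|$ over accepted $\gamma$ is finite if and only if $Z_w(x)\neq0$ for all bounded $w$ and all $x$ with $|x_e|\le r_e$ for every $e$.
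\end{enumerate}
\end{theorem}

By (3), on no graph can an expansion of the logarithm that is valid for all bounded even weights converge on a larger polydisc than (\ref{eq.log}) does.

\begin{proof}
We have $-\frac12\log\det(I-B(x))=\sum_{\ell\ge1}\operatorname{tr}B(x)^\ell/(2\ell)=\sum_\gamma x^\gamma/(2|\gamma|)$. Together with (\ref{eq.log}) this gives (1), and the convergence of the sums and products over closed walks in (2). The sum over open walks converges because $\sum_\ell B(|x|)^\ell$ does. Wherever (\ref{eq.log}) converges absolutely, $Z_w(x)$ is the exponential of its sum and so is nonzero. This proves (2) and one direction of (3).

For the other direction we argue as in \cite{SS}. Take $w(F)=(-1)^{\kappa(F)}$ on even sets, so that $\eps_w=1$ on all accepted walks. If $Z_w$ has no zeros in the closed polydisc, it has none in a slightly larger one. The Taylor series of $\log Z_w$ then converges absolutely at $r$, and its terms in (\ref{eq.log}) all have the same sign.
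\end{proof}

\subsection{Approximation by random walks}
Since the coefficients are computable, (\ref{eq.log}) can be estimated by sampling. We count arithmetic operations and evaluations of $w$ as single steps.

\begin{corollary}
\label{c.alg}
Let $w$ be a bounded even weight and let $0<\theta,\eta<1$. Suppose that $x\in\BC^E$ and that every row sum of $B(|x|)$ is at most $1-\theta$. A randomized algorithm finds $\log Z_w(x)$ within additive error $\eta$, with probability at least $3/4$, in time polynomial in $|E|$, $1/\theta$ and $1/\eta$.
\end{corollary}
\begin{proof}
Let $m=|E|$ and $L=\lceil\theta^{-1}\log(2m/(\theta\eta))\rceil$. Since $\operatorname{tr}B(|x|)^\ell\le 2m(1-\theta)^\ell$, the walks longer than $L$ contribute at most $\eta/2$ to (\ref{eq.log}).

Choose an arc $a_1$ uniformly at random. From $a_j$, move to $a_{j+1}=b$ with probability $B(|x|)_{a_jb}/(1-\theta)$, and stop with the remaining probability. Make at most $L$ moves. Write $\gamma_\ell=a_1\cdots a_\ell$ and put
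$$
X=-m\sum_{1\le\ell\le L:\ a_{\ell+1}=a_1}\frac{(1-\theta)^\ell}{\ell}\,\eps_w(\gamma_\ell)\,\frac{x^{\gamma_\ell}}{|x^{\gamma_\ell}|}.
$$
A rooted reduced closed walk $\gamma$ of length $\ell\le L$ appears in this sum with probability $|x^\gamma|(1-\theta)^{-\ell}/(2m)$. So the expectation of $X$ is the part of (\ref{eq.log}) with $|\gamma|\le L$. Moreover $|X|\le m\log(1/\theta)$, and $X$ is computed in polynomial time by Theorem \ref{thm.dec}. By Chebyshev's inequality it suffices to average $\lceil16m^2\eta^{-2}\log^2(1/\theta)\rceil$ independent copies of $X$.
\end{proof}

The hypothesis holds if all $|x_e|\le(1-\theta)/(\Delta-1)$, and the degree of the polynomial does not depend on $\Delta$ or $\theta$. The constant is optimal. Indeed, for $\Delta\ge3$ and fixed $x_e=x\in(-1,-1/(\Delta-1))$, there is no fully polynomial randomized approximation scheme for $\E_G(x)$ on graphs of maximum degree $\Delta$ unless $\mathrm{NP}=\mathrm{RP}$ \cite{SlS,GSV}.

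\subsection{Continuation of the example: the cubic lattice}
Let $f(\beta)$ be the limit of $|\Lambda|^{-1}\log\sum_\sigma\exp(\beta\sum_{uv}\sigma_u\sigma_v)$ over growing cubes $\Lambda\subset\BZ^3$, and let $\beta_c$ be the critical point. The limit does not depend on the boundary conditions.

Let $T$ be the infinite $4$-regular graph that joins each edge of $\BZ^3$, as a bit node, to the four unit squares containing it, as check nodes. Place each node at the centre of its edge or square. Order the vertices of $\BZ^3$ and of $T$ lexicographically, and order their edges lexicographically by midpoints. Our coefficients depend only on relative orders, so they are invariant under translations by $\BZ^3$.

Let $a_n$ be the sum of the signs $\eps(\gamma)$ of Theorem \ref{thm.fs} over the rooted reduced closed walks of length $n$ in $\BZ^3$ that start at the origin. Let $b_n$ be the sum of $\eps_w(\gamma)$, with $w$ as in subsection \ref{sub.pm}, over the rooted reduced closed walks of length $4n$ in $T$ that start in $[0,1)^3$.

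\begin{corollary}
\label{c.3d}
The free energy of the Ising model on $\BZ^3$ is given by
\begin{align*}
f(\beta)&=\log2+3\log\cosh\beta-\lim_{h\downarrow0}\sum_{n\ge1}\frac{a_n\,(\tanh\beta)^n}{2n\,\Gamma(1+hn)} &&(0<\beta<\beta_c),\\
f(\beta)&=3\beta-\lim_{h\downarrow0}\sum_{n\ge1}\frac{b_n\,e^{-2\beta n}}{8n\,\Gamma(1+hn)} &&(\beta>\beta_c).
\end{align*}
For $\tanh\beta<1/5$, respectively $e^{-2\beta}<1/81$, one may put $h=0$, and the sum over individual walks converges absolutely.
\end{corollary}
\begin{proof}
For the first formula apply (\ref{eq.log}) to $\E_\Lambda(\tanh\beta)$. At most $6\cdot5^{n-1}$ reduced walks of length $n$ start at each vertex, and each vertex at distance more than $n$ from the boundary contributes $a_n$. Dominated convergence gives the formula with $h=0$ when $\tanh\beta<1/5$.

For the second formula fix all spins outside $\Lambda$ to be $+1$, and let $E_\Lambda$ be the set of edges meeting $\Lambda$. The unit squares generate the cycle space of $\BZ^3$, and the complement of $\Lambda$ is connected. So taking the edges with unequal spins is a bijection from configurations to the subsets of $E_\Lambda$ that meet every unit square evenly. These subsets form a code, whose Tanner graph consists of the edges of $T$ at the bit nodes in $E_\Lambda$. The partition function is therefore $e^{\beta|E_\Lambda|}Z_w(x)$ with all $x_e=e^{-\beta/2}$. Only lengths divisible by $4$ contribute to (\ref{eq.log}), and the previous argument gives the formula with $h=0$ when $e^{-\beta/2}<1/3$.

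To reach the other temperatures we use two known results. By Ott's theorem \cite{O1,O2} (see also \cite{DG}), $f$ is real analytic on $(0,\infty)\setminus\{\beta_c\}$. Hence both power series continue analytically along the real segment from $0$ to the required point. By Mittag-Leffler's summation theorem \cite[Theorem 32]{Ha}, if $\sum c_nz^n$ converges near $0$ and continues analytically along $[0,z]$, then $\sum c_nz^n/\Gamma(1+hn)$ tends to the continued value as $h\downarrow0$.
\end{proof}

As an illustration, there are $24$ rooted reduced closed walks of length $4$ at the origin, all with $\eps=-1$. They give the familiar first term $3\tanh^4\beta$.

\section{Proof of the decomposition theorem}
\label{sec.proof}

We build connected even sets one vertex at a time. This gives a recursion for certain ratios of partition functions, and we encode the terms of the recursion injectively by systems of reduced walks. Fix an even weight $w$, and for $H\subseteq E$ write $Z(H)=\sum_{F\subseteq H}w(F)x^F$.

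\subsection{States and linkages}

\begin{definition}
\label{def.state}
A {\em state} is a triple $\xi=(A,U,H)$, where $U\subseteq V$, $H$ is a set of edges with both ends in $U$, and $A$ is a nonempty connected edge set that is disjoint from $H$ and has even degree at every vertex outside $U$. We put
$$
\Psi(\xi)=-\frac1{Z(H)}\sum_{F\subseteq H}w(A\cup F)\,x^F .
$$
A {\em port} of $\xi$ at a vertex $u\in U$ is a pair $(f,u)$, where $f\in A$ is incident with $u$. A {\em linkage} $\Gamma$ of $\xi$ is a partition of the ports into pairs, together with a reduced walk in $H$ for each pair, whose two ends are attached to the two ports. The walk may be trivial, and it may be read from either port. We write $x^\Gamma$ for the product of $x^\gamma$ over the walks of $\Gamma$.
\end{definition}

Suppose that $\xi$ has a port. Let $v$ be the least vertex with a port, and put
$$
K=H\cap\delta(v),\qquad U'=U\setminus\{v\},\qquad H'=H\setminus K .
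$$
A {\em scheme} for $\xi$ is a sequence $(S_0,\dots,S_n)$, $n\ge0$, of subsets of $K$ such that $|S_0|+\deg_A(v)$ is even and $S_1,\dots,S_n$ are nonempty of even size. The sets need not be disjoint. The {\em children} of the scheme are
$$
\xi_0=(A\cup S_0,U',H')\qquad\text{and}\qquad\xi_i=(S_i,U',H')\quad(1\le i\le n).
$$
They are states. Indeed, $A\cup S_0$ and $S_i$ are connected through $v$ and have even degree at $v$, and no edge of $K$ meets a vertex outside $U$.

\begin{lemma}
\label{l.rec}
If $\xi$ has no port, then $A$ is even and $\Psi(\xi)=-w(A)$. Otherwise
$$
\Psi(\xi)=\sum_{\text{schemes }(S_0,\dots,S_n)}\ \prod_{i=0}^nx^{S_i}\,\Psi(\xi_i).
$$
\end{lemma}
\begin{proof}
If there is no port, then $A$ has no vertex in $U$. So $A$ is even, and $w(A\cup F)=w(A)w(F)$ for all $F\subseteq H$. Otherwise, sort the sets $F\subseteq H$ by $F\cap K$. Since $w$ vanishes on sets with odd degree at $v$,
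\begin{align*}
-\sum_{F\subseteq H}w(A\cup F)x^F&=Z(H')\sum_{S_0}x^{S_0}\,\Psi(A\cup S_0,U',H'),\\
Z(H)&=Z(H')\Big(1-\sum_{S}x^S\,\Psi(S,U',H')\Big).
\end{align*}
Here $S_0\subseteq K$ has the parity of $\deg_A(v)$, and $S\subseteq K$ is nonempty of even size. Divide, and expand the geometric series.
\end{proof}

\subsection{Splicing}
\label{sub.spl}
The following procedure combines linkages of the children into a linkage of $\xi$.

\medskip\noindent
{\bf Procedure SPLICE.}

\noindent
INPUT: a state $\xi$ with a port, a scheme $(S_0,\dots,S_n)$, and a linkage $\Gamma_i$ of each child $\xi_i$.

\medskip\noindent
{\bf STEP 1: extension.}
Each edge $f\in S_i$ gives one port of $\xi_i$, at its end other than $v$. Prolong the walk of $\Gamma_i$ at this port along $f$ to $v$, and call $f$ the {\em label} of this end of the walk. Do this for all $i$ and all $f\in S_i$. The walks stay reduced, because they lay in $H'$ and the two ends of one walk never receive the same label. The remaining ports of the children all belong to $\xi_0$, and they are the ports of $\xi$ not at $v$. We now have three kinds of walks.
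\begin{itemize}
\item A {\em remote walk} joins two ports of $\xi$ and avoids $v$.
\item A {\em leg} runs from a port of $\xi$ to $v$ and meets $v$ only at its end. It has one label. We also regard each port $(f,v)$ of $\xi$ as a {\em trivial leg} with label $f\in A$.
\item A {\em petal} runs from $v$ to $v$ and meets $v$ only at its ends. It has two distinct labels, and its direction is not yet chosen.
\end{itemize}
The petals arising from $\Gamma_i$ form {\em group} $i$. Group $0$ may be empty, and the other groups are nonempty. Since each port is used once, the following holds.
\begin{itemize}
\item[$(*)$] The labels within one group are distinct. The labels of the legs are distinct from each other and from those of group $0$.
\end{itemize}

\medskip\noindent
{\bf STEP 2: pairing the legs.}
The number of legs has the parity of $\deg_A(v)+|S_0|$, so it is even. By the choice of $v$ there is a trivial leg. Let $\lambda_0$ be the trivial leg with the least label, and let $\lambda_1,\dots,\lambda_{2r-1}$ be the other legs in increasing order of labels. Join $\lambda_{2j}$ to $\lambda_{2j+1}$ at $v$ for $1\le j<r$.

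\medskip\noindent
{\bf STEP 3: inserting the petals.}
List the petals group by group, starting with group $0$, and within each group in increasing order of the smaller label. {\em Mark} the first petal of each group $i\ge1$. Form one walk that follows $\lambda_1$ to $v$, traverses all petals in the listed order, and ends at the port $\lambda_0$.

The direction of a petal with labels $f<f'$ is chosen as follows. Let $g$ be the label by which the walk has just arrived at $v$. Thus $g$ is the label of $\lambda_1$ for the first petal, and the last edge of the preceding petal otherwise.
\begin{enumerate}
\item[(a)] If $g\in\{f,f'\}$, start the petal with its label different from $g$.
\item[(b)] If $g\notin\{f,f'\}$, start with $f'$ if the petal is marked and with $f$ if it is not.
\end{enumerate}

\noindent
OUTPUT: the system $\Gamma$ of the remote walks and the walks formed in STEPS 2 and 3.

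\begin{lemma}
\label{l.spl}
For a fixed state $\xi$, SPLICE is an injective map from inputs to linkages of $\xi$, and $x^\Gamma=\prod_{i=0}^nx^{S_i}x^{\Gamma_i}$. Given any linkage of $\xi$, one can in polynomial time find its preimage or determine that it has none.
\end{lemma}
\begin{proof}
The identity for $x^\Gamma$ is clear from the construction.

\medskip\noindent
{\bf Claim 1.} {\em $\Gamma$ is a linkage of $\xi$.}

Every port of $\xi$ is the end of exactly one walk, and all walks lie in $H$. It remains to check that the walks are reduced at $v$. In STEP 2 this follows from $(*)$. In STEP 3, rules (a) and (b) both start the petal with an edge different from $g$. There is nothing to check after the last petal, or after $\lambda_1$ if there is no petal, because $\lambda_0$ is trivial.

\medskip\noindent
{\bf Claim 2.} {\em A petal is marked if and only if $g$ is one of its labels or it starts with its larger label.}

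An unmarked petal either follows a petal of its own group, or is the first petal of group $0$ and follows $\lambda_1$. In both cases $g$ is not one of its labels, by $(*)$. So every petal treated by rule (a) is marked. For the petals treated by rule (b), the claim restates the rule.

\medskip
We can now recover the input from $\Gamma$. Cutting the walks at all their visits to $v$ gives the remote walks, the legs and the petals. The labels of the legs identify $\lambda_0$ and $\lambda_1$. Reading the walk from $\lambda_1$ to $\lambda_0$ gives the list of petals with their directions. Claim 2 then gives the marks, and the marks give $n$ and the groups. For $i\ge1$, $S_i$ is the set of labels of group $i$. The set $S_0$ consists of the labels of group $0$ and of the nontrivial legs. Removing the edges added in STEP 1 gives the linkages $\Gamma_i$. Hence SPLICE is injective.

For an arbitrary linkage, attempt this recovery. If it yields a valid input, apply SPLICE to that input and compare the result with the given linkage. The linkage has a preimage exactly when the recovery succeeds and the two agree.
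\end{proof}

\subsection{The algorithm}
We now undo the splicing repeatedly.

\medskip\noindent
{\bf Procedure DECOMPOSE.}

\noindent
INPUT: a state $\xi=(A,U,H)$ and a linkage $\Gamma$ of $\xi$.

\noindent
If $\xi$ has no port, return the list $(A)$. Otherwise find the preimage of $\Gamma$ under SPLICE, and reject if there is none. Apply DECOMPOSE to each pair $(\xi_i,\Gamma_i)$ of the preimage, and reject if one of these calls rejects.

\noindent
OUTPUT: the concatenation of the lists returned by these calls.

\medskip
Put $c(\xi,\Gamma)=0$ if the procedure rejects, and $c(\xi,\Gamma)=\prod_j(-w(F_j))$ if it returns $(F_1,\dots,F_k)$.

\begin{proposition}
\label{p.dec}
A returned list consists of nonempty connected even sets with $\prod_jx^{F_j}=x^Ax^\Gamma$. For every state $\xi$,
$$
\Psi(\xi)=\sum_{\Gamma\ \text{linkage of }\xi}c(\xi,\Gamma)\,x^\Gamma .
$$
The procedure uses only $A$, the ports, $\Gamma$ and the relative order of their vertices and edges. It runs in time polynomial in the degree $N$ of $x^Ax^\Gamma$.
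\end{proposition}
\begin{proof}
We prove the first two statements by induction on $|U|$. If there is no port, the only linkage is the empty one, and both statements follow from Lemma \ref{l.rec}. Otherwise let $A_i$ be the first entry of the child $\xi_i$. By Lemma \ref{l.spl},
\begin{equation}
\label{eq.size}
x^Ax^\Gamma=\prod_{i=0}^nx^{A_i}x^{\Gamma_i},
\end{equation}
which gives the first statement. By Lemma \ref{l.rec} and the induction hypothesis,
$$
\Psi(\xi)=\sum_{(S_0,\dots,S_n)}\ \sum_{\Gamma_0,\dots,\Gamma_n}\ \prod_{i=0}^nc(\xi_i,\Gamma_i)\,x^{S_i}x^{\Gamma_i}.
$$
This is a sum over the inputs of SPLICE, and the term of an input with output $\Gamma$ is $c(\xi,\Gamma)x^\Gamma$. Since SPLICE is injective and $c(\xi,\cdot)$ vanishes outside its image, the second statement follows.

The recovery in Lemma \ref{l.spl} uses only the stated data, and it produces the same data for the children. By (\ref{eq.size}), and since each $A_i$ is nonempty, there are at most $N$ calls at each depth of the recursion. Along a branch, each call with a port removes from $U$ a vertex of the original $A$ or $\Gamma$. So the depth is at most $2N$, and the running time is polynomial.
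\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.dec}]
For an edge $e=uu'$ with $u<u'$, let $a$ be its arc from $u$ to $u'$, and let $H_e$ be the set of edges smaller than $e$. The state $\xi_e=(\{e\},V,H_e)$ has exactly two ports. So its linkages are the reduced walks $\gamma$ from $u'$ to $u$ in $H_e$. By Proposition \ref{p.dec},
$$
\frac{Z(H_e\cup\{e\})}{Z(H_e)}=1-x_e\Psi(\xi_e)=1-\sum_\gamma c(\xi_e,\gamma)\,x_ex^\gamma .
$$
Apply (\ref{eq.bass}) to the digraph with one vertex and one loop for each $\gamma$. We get
\begin{equation}
\label{eq.last}
\frac{Z(H_e\cup\{e\})}{Z(H_e)}=\prod_{(\gamma_1,\dots,\gamma_n)}\Big(1-\prod_{i=1}^nc(\xi_e,\gamma_i)\,x_ex^{\gamma_i}\Big),
\end{equation}
where the product is over the aperiodic cyclic sequences of such walks. The map
$$
(\gamma_1,\dots,\gamma_n)\mapsto a\gamma_1a\gamma_2\cdots a\gamma_n
$$
is a bijection from these sequences to the members of $\R(G)$ that have largest edge $e$ and traverse it in one direction only.

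The algorithm of the theorem is now as follows. Given $p$, find its largest edge $e$, and reject if $p$ traverses $e$ in both directions. Otherwise write $p=a\gamma_1\cdots a\gamma_n$ and apply DECOMPOSE to each $(\xi_e,\gamma_i)$. Reject if one of the calls rejects, and otherwise concatenate the lists. By Proposition \ref{p.dec}, this takes polynomial time and does not depend on $w$ or on the rest of $G$. Moreover the returned sets satisfy $\prod_jx^{F_j}=x^p$.

The factor of (\ref{eq.last}) belonging to $p$ is $1-\eps_w(p)x^p$. Multiplying (\ref{eq.last}) over all edges $e$ gives (\ref{eq.dec}).
\end{proof}

\end{document}
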